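# Wielandt's conjecture on subnormality in products of finite groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wielandt conjectured in 1981 that a subgroup $H$ of a finite group $G=AB$ is subnormal whenever it is subnormal in $\langle H,H^g\rangle$ for all $g\in A\cup B$. We prove this conjecture. For cyclic $p$-subgroups it is a Baer–Suzuki theorem in which only conjugates under the two factors are tested.

## 1. Introduction

All groups are finite. The Maier–Wielandt theorem [Ma, W3] states:

**Theorem.** *Let $G=AB$. A subgroup of $A\cap B$ that is subnormal in both $A$ and $B$ is subnormal in $G$.*

Wielandt had shown earlier [W2] that $H$ is subnormal in $G$ if it is subnormal in $\langle H,H^g\rangle$ for all $g\in G$. For a cyclic $p$-group this is the Baer–Suzuki theorem. In [W3] he conjectured that in a product it suffices to let $g$ run over the two factors (see also [AFG, LS]). For soluble $G$ this was proved by Maier and Sidki [MS] when $H$ has prime power order, and by Casolo [Ca] in general. As far as we know, the insoluble case has remained open. A related criterion, which tests one element of each conjugacy class, is due to Fumagalli and Malle [FM]. We prove the conjecture.

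**Theorem 1.1.** *Let $G=AB$ and $H\le G$. If $H$ is subnormal in $\langle H,H^g\rangle$ for all $g\in A\cup B$, then $H$ is subnormal in $G$.*

**Corollary 1.2.** *Let $x\in G=AB$. If $\langle x,x^g\rangle$ is a $p$-group for all $g\in A\cup B$, then $x\in O_p(G)$.*

We reduce Theorem 1.1 to the following statement.

**Theorem 1.3.** *Let $S$ be a non-abelian simple group and let $x\in\operatorname{Aut}(S)$ have prime order $p$. Let $A,B\le\operatorname{Aut}(S)$ satisfy $S\subseteq AB^y$ for all $y\in\langle x\rangle$. Then $\langle x,x^g\rangle$ is not a $p$-group for some $g\in A\cup B$.*

The condition $S\subseteq AB$ alone is not enough. Take $S=\mathfrak A_6$, an involution $x\in PGL_2(9)\setminus S$, and the two subgroups $A,B\cong\mathfrak A_5$ containing $C_S(x)$. Then $S=AB$. The normalizer $\mathfrak S_5$ of either factor is 2-transitive on the corresponding orbit of $x$, and $x$ generates a 2-group with each of its transpositions [GM, Thm. 5.14(3)]. So $\langle x,x^g\rangle$ is a 2-group for all $g\in A\cup B$. Thus Corollary 1.2 fails for automorphisms of $G$.

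The proof uses the classification of the finite simple groups and of their factorizations, and data from [At]. It needs no new machine computation. Testing the hypothesis on commutators with elements of small support, and on traces in $SL_2(q)$, follows Guralnick and Malle [GM]. Our counting arguments are forms of the clique–coclique bound and of Delsarte's design orthogonality [De]; for polar spaces compare [BKLP].

Section 2 contains two elementary lemmas. In Section 3 we deduce Theorem 1.1 from Theorem 1.3. The latter is proved for alternating groups in Section 4, for groups of Lie type in Sections 5–7, and for sporadic groups in Section 8.

## 2. On cliques

Fix a prime $p$. A *clique* is a set of elements of order $p$ any two of which generate a $p$-group. Groups act on the right.

**Lemma 2.1.** *Let $x^K$ be a clique.*

(a) *If $x$ normalizes $D\le K$, then $x\in O_p(D\langle x\rangle)$, and so $[D,x]\le O_p(D)$.*

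(b) *For $t\in K$, the element $t^{-1}t^x$ is a $p$-element.*

(c) *Let $p=2$, and let $\langle K,x\rangle$ act on a set, with $K$ fixing $\alpha$ and $\beta=\alpha x\ne\alpha$. Then $x$ moves every point that some element of $K$ interchanges with $\beta$. If $\beta^K$ is the neighbourhood of $\alpha$ in an invariant graph, and $\alpha,\beta$ have common neighbours, then $x$ moves one of them.*

*Proof.* Part (a) is the Baer–Suzuki theorem, and (b) holds as $t^{-1}t^x=(x^t)^{-1}x$. If (c) fails, there is $k\in K$ moving $\beta$ such that $x$ fixes $\beta k$ and $\beta k^{-1}$. Then $\langle x,x^k\rangle$ induces $\mathfrak S_3$ on $\{\alpha,\beta,\beta k\}$. ∎

**Lemma 2.2.** *Let $x$ be a permutation and $x^K$ a clique, where $K=\operatorname{Alt}(\Gamma)$ and $|\Gamma|\ge4$. Then $x$ fixes $\Gamma$ pointwise, unless $p=2$ and $|\Gamma|=4$, in which case $x$ preserves $\Gamma$.*

*Proof.* Suppose $x$ moves $\alpha\in\Gamma$.

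Let $p=2$ and assume $|\Gamma\setminus\{\alpha,\alpha x\}|\ge3$. Choose two points $\gamma,\gamma'$ of this set that are not interchanged by $x$, and put $t=(\alpha\,\gamma\,\gamma')$. If $x$ fixes both, then $\langle x,x^t\rangle$ has an orbit of length 3. Otherwise the supports of $t$ and $t^x$ share at most one point, and $t^{-1}t^x$ has order 3 or 5.

Let $p$ be odd and let $O$ be the cycle of $x$ containing $\alpha$. Let $t\in K$ be a 3-cycle moving $\alpha$ whose support is not in $O$. The orbit of $\alpha$ under $\langle x,x^t\rangle$ has length greater than $p$ and at most $3p$. So $p=3$, and $t$ meets three distinct 3-cycles of $x$. Hence either $\Gamma\subseteq O$, or $p=3$ and the points of $\Gamma$ lie in distinct 3-cycles. In the first case $K$ normalizes a group generated by a $p$-cycle, which is impossible. In the second, a double transposition $t$ gives an orbit of length 6. ∎

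## 3. Proof of Theorem 1.1

If $N\trianglelefteq G$ and $N\subseteq AB$, then $A_0=A\cap BN$ and $B_0=B\cap AN$ satisfy $A_0B_0=A_0N=B_0N$. We use this freely.

**Lemma 3.1.** *Let $S$ be non-abelian simple.*

(a) *At least two primes divide $|S|$ but not $|\operatorname{Out}(S)|$.*

(b) *Let $S\subseteq AB$, where $A,B\le\operatorname{Aut}(S)$ do not contain $S$. Then some odd prime not dividing $|\operatorname{Out}(S)|$ divides $|S:A\cap S|\,|S:B\cap S|$.*

*Proof.* Part (a) follows from the order formulae and Zsigmondy's theorem. By [Gu], proper subgroups of 2-power index in $S$ are point stabilizers in the natural action of $\mathfrak A_{2^a}$ or $L_2(q)$, and two of these give no factorization. This proves (b) if $\operatorname{Out}(S)$ is a 2-group. Otherwise $S$ is of Lie type, in characteristic $\ell$ say. The tables of [LPS] then show that one of the indices is divisible by a primitive prime divisor of some $\ell^k-1$ with $k\ge3$ (or by 7 if $\ell^k=2^6$) that does not divide $|\operatorname{Out}(S)|$. ∎

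**Lemma 3.2.** *Let $G=AB$, and let $T$ be a product of components of $G$ with trivial centre which commutes with its other conjugates. Let $A_T,B_T\le\operatorname{Aut}(T)$ be induced by $N_A(T)$ and $N_B(T)$. Then $T\subseteq A_TB_T$.*

*Proof.* Let $W$ be the preimage of $A_T$ in $N_G(T)$. The coset space of $W$ in $G$ is fibred over the conjugates of $T$. Let $O_A,O_B$ be the orbits of the point $\omega=W$ under $A,B$. Since $G=AB$, the number $|O_Ag\cap O_B|$ is independent of $g$. An element $t\in T$ acts trivially on all fibres except the one over $T$, and that fibre meets $O_A$ only in $\omega$. Hence $\omega t\in\omega N_B(T)$. ∎

*Proof of Theorem 1.1.* Take a counterexample with $|G|+|H|$ minimal. A subgroup $G_1\ge A$ equals $A(G_1\cap B)$. So $H$ is subnormal in every proper subgroup containing $H$ and one of the factors. By the Maier–Wielandt theorem we may assume $G=\langle A,H\rangle$. If $1\ne N\trianglelefteq G$, then $HN$ is subnormal in $G$, so $H$ is not subnormal in $HN$.

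*Step 1: $H=\langle x\rangle$ has prime order $p$, and $O_p(G)=1$.*

Proper subnormal subgroups of $H$ inherit the hypothesis, so they are subnormal in $G$. Joins of subnormal subgroups are subnormal, so $H$ has a unique maximal normal subgroup $H_0$. A perfect subnormal subgroup with a unique maximal normal subgroup is normalized by every subnormal subgroup not containing it [W1]. So if $H$ were perfect, we would have $H\trianglelefteq\langle H^A\rangle\trianglelefteq G$. Hence $|H:H_0|=p$ is prime.

Let $F$ be $O_r(H)$ for a prime $r\neq p$, or the layer $E(H)$. Then $F\le H_0$ is subnormal in $G$. For $a\in A$, the group $F^a$ lies in $O_r(J)$ or $E(J)$, where $J=\langle H,H^a\rangle$. As $H=O^r(H)$ is subnormal in $J$, it is normalized by $F^a$. Thus $\tilde F=\langle F^A\rangle$ normalizes $H$.

Also $H$ normalizes $\tilde F$. In the first case $[\tilde F,H]\le H\cap O_r(G)=F$. In the second, each component of $G$ lies in $H$ or commutes with it. So $\tilde F\trianglelefteq G$, which forces $F=1$. Therefore $F^*(H)=O_p(H)$.

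Finally $O_p(G)$ normalizes the subnormal subgroup $O^p(H)$, so $H$ is subnormal in $HO_p(G)$. Hence $O_p(G)=1$. Then $F^*(H_0)=1$, and so $H_0=1$.

Now $x^A$ and $x^B$ are cliques. Let $N$ be a minimal normal subgroup. Then $xN\in O_p(G/N)$, and $x$ does not centralize $N$. It follows that $G=\langle B,x\rangle N$, as otherwise $x\in O_p(\langle B,x\rangle N)$.

*Step 2: $N$ is non-abelian.*

Suppose $N$ is an $r$-group. Choose Sylow $r$-subgroups $R_A$ of $A\cap BN$ and $R_B$ of $B\cap AN$ whose product $R$ is a Sylow subgroup of $AN\cap BN$. Then $R=R_AN=R_BN$. Put $G_1=\langle x,R\rangle$ and $Q=\langle x^R\rangle N/N$, a normal $p$-subgroup of $G_1/N$.

Choose an irreducible quotient $V$ of the $G_1$-module $N$ with $C_V(Q)=0$. By the Frattini argument, $G_1$ acts on $V$ as an affine group $V\rtimes L$, where $L\le GL(V)$ is soluble and irreducible.

If $t\in R_A$ acts as a translation, Lemma 2.1(b) shows that this translation commutes with $x^{R_A}$. It is then fixed by $Q$, so it is trivial. The same holds for $R_B$. Thus the images of $R_A$ and $R_B$ embed in $L$, while their product has order $|V||L|_r$. This gives $|L|_r\ge|V|$. But an irreducible subgroup of $GL_d(r)$ has fewer than $d$ composition factors of order $r$ [GGLV].

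*Step 3: $x$ normalizes each component of $N$.*

Suppose not. Let $T\cong S^m$ be the product of the components in an orbit of $\langle x^G\rangle$ on which $x$ acts non-trivially. Then $m>1$ is a power of $p$, and both $\langle x^A\rangle$ and $\langle x^B\rangle$ are transitive on these components.

Let $r\ne p$ be a prime not dividing $|\operatorname{Out}(S)|$, and let $t\in A_T\cap T$ be an $r$-element. If $t$ has trivial coordinate in a component $S_i$, then by Lemma 2.1(b) it has trivial coordinate in $S_i^u$ for every $u\in x^A$. Then $t=1$. So a Sylow $r$-subgroup of $A_T\cap T$ embeds in each coordinate, and similarly for $B$. Lemma 3.2 gives
$$|S|_r^m\le |A_T\cap T|_r\,|B_T\cap T|_r\,(m!)_r\le|S|_r^2\,(m!)_r .$$
For $m>2$ this fails for any such $r$ dividing $|S|$, and one exists by Lemma 3.1(a).

So $m=p=2$ and $T=S_1\times S_2$. Moreover $A_{S_1}$ and $B_{S_1}$ contain Sylow $r$-subgroups of $S_1$ for all odd $r\nmid|\operatorname{Out}(S)|$. By Lemmas 3.2 and 3.1(b), one of them, say $A_{S_1}$, contains $S_1$.

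Identify $S_2$ with $S_1$ through $x$. Then $N_A(S_1)$ induces a group of pairs $(a_1,a_2)$ with $a_1^{-1}a_2$ a 2-element. The kernels of both projections are 2-groups. So the soluble residual of this group is the graph of some $\varphi\in\operatorname{Aut}(S)$, and all $[g,\varphi]$ are 2-elements. An element whose commutators are all $p$-elements is central modulo $O_p$ [TV, Thm. 1.1], so $\varphi=1$.

Thus $A_T$ normalizes the diagonal of $T$, whose centralizer in $\operatorname{Aut}(T)$ is $\langle x\rangle$. Hence $A_T$ centralizes $x$, and $x^T\subseteq x^{B_T}$ is a clique in $\operatorname{Aut}(T)$. This contradicts the Baer–Suzuki theorem.

*Step 4.* Choose a component $S$ of $N$ not centralized by $x$. For $y\in\langle x\rangle$ we have $G=AB^y$, so $S\subseteq A_S(B_S)^y$ by Lemma 3.2. This contradicts Theorem 1.3. ∎

## 4. Counting, and the alternating groups

From now on $(S,A,B,x)$ is a counterexample to Theorem 1.3. By the Baer–Suzuki theorem neither $A$ nor $B$ contains $S$. Shrinking $A$ and $B$ without changing $A\cap S$ and $B\cap S$, we assume $G:=AB=AS=BS$. For each $y\in\langle x\rangle$, the groups $A\cap S$ and $(B\cap S)^y$ still arise in this way from some factorization.

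Put $X=x^A$, $Y=x^B$ and $\Omega=x^G$. Let $\delta<1$ be the largest proportion of $x^S$ occupied by a clique.

**Lemma 4.1.**

(a) *$|X^g\cap Y|=|X\cap Y|$ for all $g\in G$, and $|X||Y|=|X\cap Y||\Omega|$. So $|X|$ and $|Y|$ lie between $1/\delta$ and $\delta|\Omega|$.*

(b) *Let $U\trianglelefteq M\le S$ be $x$-invariant, with $U$ a $p'$-group. Suppose the image of $x^M$ modulo $U$ has $h$ elements, and its cliques have at most $c$. Then $\delta\le c/(h\,|U:C_U(x)|)$.*

(c) *Let $P$ be a Sylow $p$-subgroup of $S\langle x\rangle$. A clique in $x^S$ has at most $|x^S\cap P|^2\,|C_S(x)|/|N_S(P)|$ elements.*

(d) *Some two elements of $\Omega$ generate a non-abelian $p$-group.*

(e) *On a non-trivial irreducible $\mathbb CG$-module, $A$ and $B$ do not both have non-zero fixed vectors.*

(f) *Let $H$ be a subgroup of a factor, and let $\langle H,x\rangle$ act on a set $\Delta$ of size prime to $p$, with $H$ transitive. Then $x$ fixes at least $|\Delta|^{1/2}$ points.*

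*Proof.* (a) For $g=ab$ we have $X^g\cap Y=(X\cap Y)^b$. Now average over $g$.

(b) A clique maps injectively modulo $U$, and $|x^M|=h|U:C_U(x)|$. Average over the $S$-conjugates of $x^M$.

(c) The element $x$ lies in $|x^S\cap P||C_S(x)|/|N_S(P)|$ Sylow subgroups, and these cover every clique through $x$.

(d) Otherwise $\langle X\rangle$ and $\langle Y\rangle$ are $p$-groups. Then $\langle x\rangle$ is subnormal in both $A\langle X\rangle$ and $B\langle Y\rangle$, whose product is $\langle G,x\rangle$. This contradicts the Maier–Wielandt theorem.

(e) If $A$ fixes $v$ and $B$ fixes $w$, the inner product $(vg,w)$ is independent of $g$. It is therefore zero.

(f) If $x$ has $f$ fixed points, then $x$ and $x^h$ have on average $f^2/|\Delta|$ common fixed points, and always at least one. ∎

By (d), we may ignore primes with abelian Sylow subgroups. By (e), if $G$ is 2-transitive on a set, then one factor is transitive on it.

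**Lemma 4.2.** *$S$ is not an alternating group, except possibly for $S=\mathfrak A_8$ and $p=2$.*

*Proof.* Let $S=\mathfrak A_n$. For $n\le8$ we need only consider $p=2$. For $n=5$, $x$ is a transposition, cliques have size at most 2, and $|\Omega|=10$.

Let $n=6$. If $x\in S$, then $\delta\le1/9$ and $|\Omega|=45$. If $x\in\mathfrak S_6\setminus S$, then 5 divides $|X|$ or $|Y|$, but a clique has at most 3 elements in each $S$-class.

If $x\in PGL_2(9)\setminus S$, then $\delta\le1/5$ and $|\Omega|=36$. So $|X|=|Y|=6$ and $|A|_3=|B|_3=3$. One factor, say $A$, then meets $S$ in $\mathfrak A_5$. Applying the hypothesis with $y=1$ and $y=x$, we find in each of the two actions of degree 6 a transitive group meeting $S$ in $B\cap S$. In one of these actions $B\cap S$ contains a 3-cycle. But a transitive group of degree 6 containing a 3-cycle has order divisible by 9.

Let $n=7$ or $n\ge9$. By [LPS, Thm. D] there are two possibilities:

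- $n=10$ and a factor contains $\mathfrak A_5\times\mathfrak A_5$;
- $\mathfrak A_{n-k}\le A\le\mathfrak S_{n-k}\times\mathfrak S_k$ with $k\le5$, and $B$ is $k$-homogeneous.

Lemma 2.2 excludes the first. In the second we may take $n-k\ge5$, except when $n=9$ and $k=5$. (For $n=7$ and $k=5$, the order of $A$ is divisible by 15, so $A$ contains $\mathfrak A_5$.) If $n-k\ge5$, then $x$ moves at most $k$ points by Lemma 2.2.

If $n=9$ and $k=5$, then $B\le P\Gamma L_2(8)$, so $A$ contains a 5-cycle. By Lemma 2.2, $x$ preserves the set of five points. Cliques of conjugate 2- or 3-elements in $\mathfrak S_5$ have size at most 3, so $x$ fixes these points.

In either case $B$ is $s$-homogeneous, where $s\le n/2$ is the number of points moved by $x$. So the support of some $u\in Y$ meets that of $x$ in exactly one point. Then $\langle x,u\rangle$ has an orbit of length $2p-1$. ∎

## 5. Factors of groups of Lie type

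Let $S$ be of Lie type over $\mathbb F_q$, in characteristic $\ell$. We view $L_3(2)$ as $L_2(7)$. If $p=2$, we view $\mathfrak A_8$ and $U_4(2)$ as $\Omega_6^\pm(2)$. If $p=3$, we view $U_4(2)$ as $PSp_4(3)$.

Root subgroups are long, except that both lengths are allowed in $Sp_{2m}(2^e)$, $F_4(2^e)$ and $G_2(3^e)$. Two root subgroups of the same length either generate an $\ell$-group or are *opposite* and generate $(P)SL_2(q)$. The root elements of one length correspond to vectors spanning an irreducible module $L$, a section of the Lie algebra. It has an invariant form $\kappa$, and $\kappa(e,f)\neq0$ exactly for opposite pairs. An automorphism preserving lengths acts $\sigma$-semilinearly on $L$ for some $\sigma\in\operatorname{Aut}(\mathbb F_q)$.

A *radical* is the unipotent radical of a proper parabolic subgroup. Its centralizer in $\operatorname{Aut}(S)$ is an $\ell$-group. We write $V$ for the natural module, and $\Omega(W)$ for the orthogonal group of a non-degenerate subspace $W$.

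The next statement is read off from the classification of factorizations [HLS, LPS, LX1, LX2, BL, GLWX].

**Proposition 5.1.** *Either $S$ is $L_2(2^e)$, $\mathfrak A_8$, $U_3(3)$, $U_4(2)$, $Sp_6(2)$, $Sp_8(2)$ or $\Omega_8^+(2)$, or, up to automorphisms, one factor contains a subgroup $K$ as follows.*

| $S$ | $K$ |
|---|---|
| $L_2(q)$, $q$ odd | the radical of order $q$ |
| $L_n(q)$, $n\ge3$ | $SL_{n-1}(q)$ with $n\ge4$; or the radical $q^{n-1}$ with $n\le4$; or see (i) |
| $L_5(2)$ | a Singer cycle |
| $U_n(q)$, $n\ge4$ even | $SU_{n-1}(q)$; for $U_4(8)$ possibly the radical $2^{12}$ |
| $U_3(5)$, $U_3(8)$, $U_9(2)$ | a group of order 25; $2^{3+6}$; $2^{1+14}{:}SU_7(2)$ |
| $U_4(3)=P\Omega_6^-(3)$ | $\Omega_5(3)$, the radical $3^4$, or $L_3(4)$ |
| $PSp_{2m}(q)$, $q$ odd | the radical $q^{1+(2m-2)}$ |
| $Sp_4(q)$, $q$ even | $\Omega_4^-(q)$; or $\Omega_4^+(q)$, the other factor containing $Sz(q)$ |
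| $Sp_{2m}(q)$, $q$ even, $m\ge3$ | $\Omega^\pm_{2m}(q)$, $Sp_{2m-2}(q)$, or $G_2(q)$ with $m=3$ |
| $P\Omega_n^\epsilon(q)$, $n\ge7$ | $\Omega(W)$ with $\dim W\ge\max(6,n-2)$; $G_2(q)$ with $n=7$; or see (ii) |
| $G_2(3^e)$ | $SL_3(q)$, generated by long root subgroups |
| $G_2(4)$ | $SU_3(4)$ |
| $F_4(2^e)$ | $Sp_8(q)\ge\Omega_8^+(q)$, the other factor containing ${}^3D_4(q)$; these $\Omega_8^+(q)$ and ${}^3D_4(q)$ are generated by root subgroups of different lengths |

*The rows for $L_5(2)$ and $U_4(3)$ replace the general ones. Moreover:*

(i) *In $L_3(4)$ the factors may meet $S$ in $L_2(7)$ and $\mathfrak A_6$. In all other linear cases with $n\ge3$, and in the row for $PSp_{2m}(q)$, one factor has a subgroup in $P\Gamma L(V)$ that is transitive on points.*

(ii) *In $\Omega_7(3)$ and $P\Omega_8^+(3)$, $K$ may be the centre $3^3$ of the radical of the stabilizer of a totally singular 3-space. In $P\Omega_8^+(3)$ the other factor then contains $\Omega_8^+(2)$.*

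(iii) *Suppose $K=q^{n-1}$ in $L_n(q)$, with $q$ an even square, and let $\langle a\rangle$ be the point fixed by the factor. If $n=3$, the factor contains $q^2{:}SL_2(q)$ or $2^4{:}D_{10}$. If $n=4$, it is irreducible on $V/\langle a\rangle$, and either the other factor contains $Sp_4(q)$, or $q=4$ and it contains $2^6{:}63$.*

(iv) *$G$ involves neither triality nor an exceptional graph automorphism of $Sp_4(q)$, $G_2(q)$ or $F_4(q)$.*

**Lemma 5.2.** *$x$ involves neither triality nor an exceptional graph automorphism.*

*Proof.* Suppose $x$ involves triality, so that $p=3$. By Lemma 2.1(b), $x$ fixes the $S$-class of every involution of $S$ lying in a factor. For $q>2$, a factor contains $\Omega_6^\pm(q)$ or $\Omega_8^+(2)$. It thus contains an involution $t$ with $\dim[V,t]=2$ and $[V,t]$ not totally singular. Triality moves the class of $t$.

Let $q=2$. In one of the three actions on 135 singular points, each maximal subgroup of $S$ has an orbit of length 1, 3, 9, 10, 27, 54 or 63. Those with lengths 10, 27 and 54 have order prime to 7. Choose $y\in\langle x\rangle$ so that maximal overgroups of $A\cap S$ and $(B\cap S)^y$ have such orbits $\Gamma_1,\Gamma_2$ in the same action. By (iv), $S$ is a union of at most two double cosets of these two subgroups, of equal size. Averaging $|\Gamma_1s\cap\Gamma_2|$ over $s\in S$ shows that 135 divides $|\Gamma_1||\Gamma_2|$. Then 7 divides neither $|A|$ nor $|B|$, which is absurd.

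Now let $x$ be an exceptional graph automorphism, so $p=2$. In $F_4(q)$, twisting one factor by $x$ gives a pair excluded by Proposition 5.1. In $G_2(q)$, a long and a short root subgroup always lie in a common Borel subgroup. So $t^{-1}t^x$ is a non-trivial 3-element for a root element $t\in K$.

In $Sp_4(q)$ we have $C_S(x)=Sz(q)$ with $q\ge8$. If $K=\Omega_4^-(q)$, then $K\cap K^x$ has a characteristic cyclic subgroup of order $q^2+1$. By Lemma 2.1(a) this lies in $Sz(q)$, which is impossible. If $K=\Omega_4^+(q)$, then $S=C_S(x)\,O_4^+(q)$, so $x^K$ contains at least half of $x^S$. But $x$ inverts a non-trivial element of odd order, so $\delta\le1/3$. ∎

## 6. Defining characteristic

Let $p=\ell$. By Lemma 2.1(b):

$(*)$ *If a factor contains a non-trivial element of a root subgroup $R$, then $R^x$ is not opposite to $R$.*

For a unipotent linear map $u\neq1$, let $I_u$ be the image of the last non-zero power of $u-1$, and let $K_u$ be its kernel. If $\langle u,v\rangle$ is a $p$-group, the product of these two powers is nilpotent. Hence
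$$I_u\cap K_v\neq0\quad\text{or}\quad I_v\cap K_u\ne0. \tag{1}$$

Let $V$ be a symplectic, unitary or orthogonal space of Witt index $m\ge2$ over a field of order $F$, with $m\ge3$ in plus type. Write $[j]=(F^j-1)/(F-1)$. There are $N=[m](F^{m-1+e}+1)$ singular points. Here $e=0$ for plus type, $e=1/2$ for unitary spaces of even dimension, and $e\ge1$ otherwise.

The permutation module on singular points is $\mathbb C\oplus V_+\oplus V_-$, with $V_\pm$ irreducible. The matrix of the relation $\perp$ has a positive eigenvalue on $V_+$ and a negative one on $V_-$. Suppose a probability distribution on singular points has no component in $V_+$. Then the probability $\pi$ that two independent points are perpendicular is at most its value for the uniform distribution. That is,
$$F\pi-1\le\frac{F^m-1-F^{m-1+e}}{N}. \tag{2}$$

**Lemma 6.1.** *Let $u$ be an isometry of order $p$, with $I_u$ totally singular of dimension $r$. Exclude the case $e=0$, $F=2$, $2<r<m$. If $H$ is a group of semisimilarities with no non-zero fixed vector in $V_+$, then $u^H$ is not a clique.*

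*Proof.* Suppose it is. Choose $v\in u^H$ at random, and then a random point of $I_v$. This distribution satisfies (2). For $v,w\in u^H$ we have $K_v=I_v^\perp$. So by (1), the pairing between $I_v$ and $I_w$ has a radical of dimension $d\ge1$. Counting perpendicular pairs, the contribution of $(v,w)$ to $F\pi-1$ is
$$\frac{[d]F^r-[r]}{[r]^2}>\frac{F-2}{[r]}.$$
The right side of (2) is negative if $e\ge1$, and is less than $(F^{1-e}-1)/[m]$ otherwise. This is a contradiction unless $e=0$ and either $r=m$ or $F=2$.

If $r=m$, then $m$ is even. At least half of the pairs $(I_v,I_w)$ lie in one family, and these have $d\ge2$. The average contribution then exceeds $((F+2)(F-1)/2-1)/[m]\ge(F-1)/[m]$.

If $F=2$ and $r\le2$, each contribution is at least $1/9$, while the right side of (2) is at most $3/35$. ∎

In characteristic 2, let $u$ be an involution preserving a non-degenerate alternating form $b$. Define the vector $s_u$ by $b(v,vu)=b(v,s_u)^2$. It lies in every $u$-invariant maximal isotropic subspace. A 2-group fixes such a subspace, so

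$(**)$ *the vectors $s_u$, for $u$ in a clique, span a totally isotropic subspace.*

**Lemma 6.2.** *The case $S=L_3(4)$ with a factor meeting $S$ in $L_2(7)$ does not occur.*

*Proof.* The group $L_2(7)$ contains an elation for every flag of a Fano subplane. If $x$ is a collineation, $(*)$ says that $x$ maps each point of the subplane into each of its three lines. So $x$ centralizes $L_2(7)$, and its orbit under that factor has size 1. This contradicts Lemma 4.1(a).

If $x$ is a polarity, $(*)$ says that in each flag of the subplane the point or the line is absolute. Not all seven points are absolute, as the Gram matrix would then be alternating of odd size. The three lines through a non-absolute point are absolute, so each carries only one absolute point. Thus there are at least four non-absolute points, and dually four non-absolute lines. Some two of these are incident, a contradiction. ∎

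**Proposition 6.3.** *$x$ is not inner. If $S=\Omega_{2m}^\pm(q)$ with $q$ even and $m\ge3$, then $x\notin O_{2m}^\pm(q)$.*

*Proof.* Suppose otherwise. For $L_2(q)$ use Lemma 4.1(d), and for $U_3(q)$ use Lemma 4.1(f) on the $q^3+1$ isotropic points.

*Polar spaces.* We may choose $V$ invariant under both $G$ and $x$. (In $\Omega_8^+(q)$ their images in $\mathfrak S_3$ commute, by Lemma 2.1(b).) By Lemma 4.1(e), one factor has no fixed vector in $V_+$. So Lemma 6.1 applies, apart from two orthogonal cases in characteristic 2.

In the first, $I_x$ is not totally singular, that is, $s_x\ne0$. By $(**)$, $X$ and $Y$ give non-zero totally isotropic subspaces $Z_X,Z_Y$, invariant under $A,B$. If both contain singular points, the uniform distributions on those points have $\pi=1$. Both then have a component in $V_+$, contrary to Lemma 4.1(e). So $Z_X$, say, is a single point. By Lemma 4.1(a), $Z_Y$ contains all its images under $S$, which is absurd.

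In the second, $S=\Omega_{2m}^+(2)$, $s_x=0$ and $2<r<m$. Here $r$ is even, so $m\ge5$ and $K=\Omega(W)$. By $(*)$, the alternating form $b(v,w(x-1))$ vanishes on all totally singular 2-spaces of $W$. So on $W$ it equals $0$ or $b$, and the latter has too large a rank. Thus $W(x-1)\subseteq W^\perp\cap I_x$, which has dimension at most 1. This gives $r\le3$, a contradiction.

*Linear groups.* Let $H$ be a subgroup of a factor that is transitive on points, and hence on hyperplanes. For $v\in x^H$, the average number of points in $I_v\cap K_x$ is $[r][n-r]/[n]$, and the same holds for $I_x\cap K_v$. This is less than $1/2$ if $q\ge3$ or $r=1$, contrary to (1). So $q=2$, $r\ge2$ and $n\ge5$.

Let $n\ge6$, so that $K=SL(W)$ with $V=W\oplus\langle a\rangle$. By $(*)$ we have $vx\in\langle v,a\rangle$ for all $v\in W$. Since $(x-1)^2=0$, this forces $W(x-1)\subseteq\langle a\rangle$, and then $r=1$.

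Let $n=5$. Write $x-1=\sum_{k\bmod 5} a_k\phi^k$ on $\mathbb F_{32}$, where $\phi$ is the Frobenius map. The trace of $(x-1)(x^c-1)$ vanishes for all $c\in\mathbb F_{32}^\times$. The characters $c^{2^i-2^j}$ with $i\ne j$ are distinct, so $a_1a_4=a_2a_3=0$. Any three residues modulo 5 form an arithmetic progression. So, up to an invertible factor, $x-1$ is a polynomial of degree at most 2 in a generator of $\langle\phi\rangle$. Its kernel has dimension at most 2, contradicting $(x-1)^2=0$.

*Exceptional groups.* In $G_2(3^e)<\Omega_7(q)$, the other factor is transitive on the hyperplanes of plus type. The singular points of such a hyperplane have a non-zero component in $V_+$. As in Lemma 4.1(e), this factor has no fixed vector in $V_+$, and Lemma 6.1 applies.

In $G_2(4)<Sp_6(4)$, the orbits of $K$ on points are an elliptic quadric and its complement. A point is perpendicular to 69 or 85 points of the quadric, according as it lies on it or not. So the fixed vectors of $K$ lie in $\mathbb C\oplus V_-$, and Lemma 6.1 applies again.

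In $F_4(2^e)$, for each root length one factor has root elements spanning $L$. The function $\kappa(e,ex)$ is additive because $x^2=1$, so by $(*)$ it vanishes on $L$. Hence $x$ generates a 2-group with every long and every short root element. By [GMT, Thm. 4.6], the only pair of non-trivial unipotent classes with this property consists of the long and the short root elements. So $x$ would be both long and short. ∎

**Proposition 6.4.** *The field automorphism $\sigma$ attached to $x$ is trivial.*

*Proof.* Otherwise $q=q_0^p$, and we may assume $\lambda^\sigma=\lambda^{q_0}$.

Suppose first that $K$ is one of $SL_{n-1}(q)$, $SU_{n-1}(q)$, $\Omega(W)$ with $\dim W\ge6$, $G_2(q)$, or the listed $SL_3(q)$, $SU_3(4)$, $\Omega_8^+(q)$ in an exceptional group. In each case the span $L_K$ of its root vectors has dimension greater than $\frac12\dim L$. We claim that $\kappa(f,ex)=0$ for opposite root vectors $e,f$ of $K$.

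If $q\ne4$, apply $(*)$ to the conic of root vectors $e+\lambda h-\lambda^2f$. The exponents $i+jq_0$ with $0\le i,j\le2$ are distinct and less than $q$. So the coefficient of $\lambda^2$ vanishes, as claimed.

If $q=4$, then $e$ and $f$ lie in a subgroup $SL_3(4)$ or $SU_3(4)$ of $K$, with 8-dimensional adjoint module $L_1$. The Steinberg module $L_1\otimes L_1^\sigma$ is irreducible, so it is spanned by the tensors $e'\otimes e'^\sigma$ of root vectors. The claim again follows from $(*)$.

The root vectors of $K$ opposite to $e$ span $L_K$. So $L_K\perp L_Kx$, contradicting the dimension.

If $K=Sp(W)$ with $\dim W=2m-2\ge4$, then $(*)$ gives $b(v,vx)=0$ on $W$. As $\sigma\ne1$, this implies $W\perp Wx$, which is again impossible.

If $p$ is odd, the remaining groups are linear or symplectic, and a factor is transitive on points. But $x$ fixes only $(q_0^n-1)/(q_0-1)$ points, where $n=\dim V$, contrary to Lemma 4.1(f). So let $p=2$.

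*$S=L_2(q)$.* Say $A$ is transitive on the projective line. Each element of $X$ fixes $q_0+1$ points, and two distinct elements have exactly one common fixed point. Averaging gives $q_0+|X|=|X|(q_0+1)^2/(q+1)$. So $|X|=(q+1)/2$, which is not an integer.

*$S=L_3(q)$.* By (iii), a factor contains an elation for each flag whose line passes through $\langle a\rangle$. If $x$ is a collineation, $(*)$ makes it fix all these lines, which is impossible for $\sigma\ne1$. If $x$ is a unitary polarity, a non-absolute point on a non-absolute line through $\langle a\rangle$ violates $(*)$.

*$S=L_4(q)$, with $K=q^3\le A$.* Let $x$ be a collineation. If $B$ contains $Sp_4(q)$, then $(*)$ gives $b(v,vx)=0$ on $V$, which is impossible. Otherwise $q=4$, and $x$ fixes $\langle a\rangle$ by $(*)$. For $t\in A$ of order 9, the image of $t^{-1}t^x$ in $PGL(V/\langle a\rangle)$ lies outside $L_3(4)$, so it is not a 2-element.

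Let $x$ be a unitary polarity. By $(*)$, $a$ is isotropic for each $u\in X$. Let $H_u$ be a Hermitian matrix of $u$. For $u,v\in X$ and $t\in K$, the matrix $H_{v^t}H_u^{-1}$ is a scalar multiple of a unipotent one, so it has trace 0. This trace is an affine function of $t$. It is constant only if $a$ has the same polar hyperplane under $u$ and $v$. So $A$ fixes a hyperplane containing $a$, contrary to (iii).

*$S=Sp_4(q)$.* As $q$ is a square, $K=\Omega_4^-(q)$, preserving a quadratic form $Q$ say. A semilinear involution with $\sigma\ne1$ preserves no quadratic form of minus type, since it descends the form to $\mathbb F_{q_0}$. So $Q+Q^x=b(s,\cdot)^2$ with $s\neq0$. Applying the same remark to $s^\perp/\langle s\rangle$ gives $Q(s)\ne0$. Then $K\cap K^x$ induces $SL_2(q)$ on $s^\perp/\langle s\rangle$, and $x$ does not centralize it. This contradicts Lemma 2.1(a). ∎

**Proposition 6.5.** *$p\neq\ell$.*

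*Proof.* It remains to treat graph automorphisms of order 2 of $L_n(q)$ and $U_n(q)$, for $q$ even. For $n=4$ these lie in $O_6^\pm(q)$. For $U_3(8)$, $x$ fixes 9 of the 513 points, contrary to Lemma 4.1(f).

For $L_n(q)$ with $n$ odd, each $u\in\Omega$ is given by a symmetric matrix $H_u$. Let the functional $\lambda_u$ and the vector $s_u$ have as coordinates the square roots of the diagonal entries of $H_u$ and $H_u^{-1}$. Both are non-zero, and $\operatorname{tr}(H_uH_v^{-1})=\lambda_u(s_v)^2$. If $\langle u,v\rangle$ is a 2-group, this trace is non-zero because $n$ is odd. But a subgroup transitive on points moves $s_x$ into $\ker\lambda_x$.

In the remaining cases $n\ge6$, and $K$ is the stabilizer of a vector (in the linear case, of a vector and a functional). Put $D=K\cap K^x$. Then $D/O_2(D)$ is $SL_d(q)$ or $SU_d(q)$ with $d\ge3$, and $x$ induces a graph automorphism on it. This contradicts Lemma 2.1(a). ∎

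## 7. Non-defining characteristic

Now $p\ne\ell$.

**Lemma 7.1.** *Let $R$ be a root subgroup contained in a factor. Then $x$ centralizes $R$, unless $R^x$ is opposite to $R$ and $(q,p)$ is $(2,3)$ or $(3,2)$. In the last case $\kappa(e,ex)$, for a root vector $e$ of $R$, has a fixed non-zero value.*

*Proof.* If $R^x$ is not opposite to $R$, then $t^{-1}t^x$ is both an $\ell$-element and a $p$-element, so it is trivial. Otherwise the elements $t^{-1}t^x\in SL_2(q)$ have traces $2+c\,a^{1+\sigma}$ for $a\in\mathbb F_q^\times$, with $c\ne0$ fixed. For $q=2$ they have order 3. For $q=3$ the trace is 0 or 1, giving order 4 or 6. Let $q\ge4$.

If $\sigma$ has order 2, then $q$ is odd and $x$ inverts these elements, so $c$ lies in the fixed field. Then the trace $-2$ occurs, giving order $2\ell$.

Otherwise $a^{1+\sigma}$ runs over the non-zero squares. For $q$ even we obtain non-trivial elements of both tori, whose orders are coprime. For $q$ and $p$ odd we obtain $(q-1)/2$ traces, whereas non-trivial $p$-elements have at most $(q-1)/4$.

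For $p=2$, the trace $-2$ cannot occur, so $a^2+4/c\neq0$ for all $a$. This expression is a square for some $a\ne0$ and a non-square for others. So non-central elements of both tori occur, but one torus contains no such 2-element. ∎

When $q=3$, the value $\kappa(e,ex)$ is not a non-zero constant on any of these sets of root vectors:

- the 8 non-zero vectors of a 2-space consisting of root vectors;
- the 80 vectors $v\otimes v$ of a subgroup $Sp_4(3)$;
- the 20 singular vectors of the radical $3^4$ of $U_4(3)$.

Indeed, by the Chevalley–Warning argument it sums to zero on each. When $q=2$, it has a non-trivial zero on any 3-space of root vectors. It also has one on the root vectors of $SU_4(2)$, which is a system of total degree 6 in 8 variables. So if a factor contains one of these configurations, then $x$ centralizes one of its root subgroups.

Moreover, if $x$ centralizes $R$, then it normalizes $Q_R=O_\ell(N_S(R))$. By Lemma 2.1(a), it centralizes the intersection of $Q_R$ with each factor.

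**Proposition 7.2.** *The following do not occur: $K$ a linear, unitary, symplectic or orthogonal group of a subspace $W$ as in Proposition 5.1, with $S\ne Sp_4(q)$; $K=G_2(q)$; $S=U_9(2)$; $S$ of exceptional type.*

*Proof.* For $F_4(q)$ take $K=\Omega_8^+(q)$, and for $U_9(2)$ take $K=SU_7(2)$. Say $K\le A$. We claim that $x$ centralizes $K$. For $q\ge4$ this is Lemma 7.1.

For $q\le3$, the remarks above give one centralized root subgroup $R\le K$. Suppose $K$ is linear, $G_2$, or orthogonal of Witt index at least 3. Then $Q_R$ contains all root subgroups collinear with $R$ in the long root geometry of $K$, and this geometry is connected.

In the other cases $x$ fixes a singular point $\langle v\rangle$ of $W$. For orthogonal $K$, this holds because $x$ centralizes a Siegel element in $Q_R\cap K$ built from $v$ and a non-singular vector. (This also shows that $x$ acts on $V$ when $n=8$.) So $x$ centralizes the radical of the stabilizer of $\langle v\rangle$ in $K$, and therefore acts as a scalar on $v^\perp\cap W$. It thus fixes every singular point of $W$ collinear with $\langle v\rangle$. The claim follows by connectedness.

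The same argument applies to each element of $X$, so $X\subseteq C:=C_{\operatorname{Aut}(S)}(K)$. For $U_9(2)$, varying $K$ shows that $x$ centralizes a radical, which is impossible. Otherwise $C$ is trivial, or acts trivially on $W$ and is cyclic, dihedral or $SL_2(q)$ with $q$ even. In these cases $|X|\le q+1$.

But $x$ normalizes the radical $U$ of the stabilizer of a totally singular 2-space of $W$ (an isotropic point in the unitary case, any 2-space in the linear case). Here $|U:C_U(x)|\ge q^2$. So $|X|\ge1/\delta\ge q^2$, a contradiction. ∎

**Proposition 7.3.** *$S$ is not of Lie type.*

*Proof.* We go through the remaining cases.

*Commuting cases.* Let $p$ be odd and $S=L_2(q)$ or $Sp_4(2^e)$. A Sylow $p$-subgroup of $\operatorname{Aut}(S)$ is an abelian group extended by power automorphisms, so its elements of order $p$ commute. This contradicts Lemma 4.1(d). For $L_5(2)$, the Sylow subgroups of odd order are abelian.

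*Unipotent $K$.* Let $K$ be the listed radical in $L_n(q)$ with $n\ge2$, in $U_3(8)$, in $U_4(8)$ or in $U_4(3)$. Then $x$ centralizes some root subgroup $R\le K$, and all of them if $q\ge4$. Hence it centralizes $K\cap Q_R$, and then $K$. For $U_4(3)$, this last step holds because $x$ fixes the singular point defining $K$, as in Proposition 7.2. This is impossible. In $U_3(5)$ we find in the same way that $x$ centralizes a group of order 25, whose centralizer in $\operatorname{Aut}(S)$ is a 5-group.

In case (ii) we have $p=2$. Say $K=3^3\le A$. Every element of $X$ centralizes $K$, and $C_{\operatorname{Aut}(S)}(K)$ is a 3-group extended by a group of order at most 4. So $|X|\le4$. The action of $x$ on the radical gives $\delta\le1/9$, a contradiction.

*$S=PSp_{2m}(q)$, $q$ odd.* Here $K=Q_R$, so $x$ does not centralize $R$. Thus $(q,p)=(3,2)$ and $b(v,vx)\ne0$, where $\langle v\rangle$ is the centre of $R$. The trace in Lemma 7.1 is $2+\mu$, where $\mu$ is the multiplier of $x$. So $\mu=1$, and then $x^2=-1$.

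For $w\in\langle v,vx\rangle^\perp$, let $t\in K$ be the map $z\mapsto z+b(z,v)w+b(z,w)v$. On $\langle v,wx\rangle$ the element $t^{-1}t^x$ has trace $2+b(v,vx)b(w,wx)$. The form $b(w,wx)$ takes both non-zero values, so some $t$ gives an element of order divisible by 3.

*$S=L_3(4)$, with $\mathfrak A_6$ in a factor.* Here $p=3$, and $x\notin S$ by Lemma 4.1(d). Two homologies generating a 3-group commute, since this group embeds in $GL_2(4)$. So $|C_S(x)|=21$, and the orbit of $x$ under $\mathfrak A_6$ has size at least 120. Lemma 4.1(c) bounds it by $9^2\cdot21/18<95$.

*$S=U_3(3)$.* Here $p=2$. If $x\in S$, then $\delta\le1/9$ and $|\Omega|=63$. Otherwise $x\in G_2(2)<Sp_6(2)$ has $\dim[V,x]=3$, so $s_x\neq0$. By $(**)$, each factor fixes a non-zero totally isotropic subspace. But one factor contains a group of order 9, which acts on $V$ as a sum of three non-isomorphic non-degenerate planes.

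*$S=U_4(3)$ and $K=L_3(4)$.* Here $p=2$, and $|x^K|/|x^S|=i/162$ with $i=|C_S(x):C_K(x)|$. In the table below, the first five classes normalize a Sylow 3-subgroup and the last normalizes the radical $3^{1+4}$. The bounds on $i$ come from the subgroups of $L_3(4)$, assuming $C_K(x)\not\cong\mathfrak A_6$.

| order of $C_S(x)$ | 1152 | 6048 | 720 | 25920 | 576 | 720 |
|---|---|---|---|---|---|---|
| $1/\delta\ge$ | 81 | 27 | 81 | 9 | 81 | 27 |
| $i\ge$ | 6 | 36 | 9 | 27 | 3 | 9 |

In each column $i/162>\delta$. So $C_K(x)\cong\mathfrak A_6$. Then $x$ interchanges the point fixed by $K$ with a neighbour in the rank 3 graph of valency 56 on 162 points. Commuting with $\mathfrak A_6$, it fixes their 10 common neighbours. This contradicts Lemma 2.1(c).

*$S=Sp_6(2)$, $\Omega_8^+(2)$ or $Sp_8(2)$.* Here $p=3$ and $x\in S$. Let $\dim[V,x]=2k$. A Sylow 3-subgroup is $3\wr3$ or $(3\wr3)\times3$. Its elements of order 3 outside the abelian base group have $k=2$, or possibly $k=3$ if $\dim V=8$. By Lemma 4.1(d) only these values of $k$ arise.

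Apart from $k=3$ in $\Omega_8^+(2)$, $x$ lies in a Levi subgroup of the stabilizer of a totally singular 3-space, and projects non-trivially to $L_3(2)$. For the three groups in order, Lemma 4.1(b) gives $1/\delta\ge448,\ 1792,\ 7168$, while $|\Omega|\le13440,\ 268800,\ 12185600$. So $\delta^2|\Omega|<1$, contrary to Lemma 4.1(a).

In the last case $|\Omega|=89600$. The subgroup $Sp_6(2)$ gives $\delta\le8/2240$, so cliques have size at most 320. The class $\Omega$ is real, and $X\cup X^{-1}$ and $Y\cup Y^{-1}$ are cliques. If $X$ and $Y$ are both closed under inversion, then $|X\cap Y|\ge2$. Otherwise one of them has size at most 160. Either way $2|\Omega|\le320^2$, which is false. ∎

## 8. Sporadic groups

Class names and subgroup structures are those of [At]. By [LPS, Table 6] and [Gi], $S$ is a Mathieu group, or one factor contains $K$ as follows.

| $S$ | $J_2$ | $HS$ | $He$ | $Ru$ | $Suz$ | $Fi_{22}$ | $Co_1$ |
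|---|---|---|---|---|---|---|---|
| $K$ | $U_3(3)$ | $M_{22}$ | $Sp_4(4)$ | ${}^2F_4(2)$ | $G_2(4)$ | $2.U_6(2)$ | $Co_2$ or $Co_3$ |

For $M_{22}$, $M_{23}$ and $M_{24}$, either one factor contains $L_3(4)$, or one contains $2^4{:}\mathfrak A_7$ and the other is $23{:}11$ (in $M_{23}$) or $L_2(23)$ (in $M_{24}$).

**Lemma 8.1.** *Let $x\in M_{24}$ be an involution. Then $x^K$ is not a clique if:*

(a) *$K=L_3(4)$;*

(b) *$K=23{:}11$ and $x$ fixes the point fixed by $K$; or*

(c) *$K=2^4{:}\mathfrak A_7$ and $x$ has no fixed point.*

*Proof.* (a) Let $K$ fix the triple $T$. By Lemma 2.1(a), $Tx\ne T$. As $K$ is 2-transitive on the other 21 points, Lemma 2.1(c) shows that $x$ fixes none of them. So $x$ has no fixed point.

If $T\cap Tx=\emptyset$, some $k\in K$ permutes $Tx$ cyclically, and $xx^k$ has order divisible by 3. Otherwise $T\cup Tx$ is a tetrad, and $x$ fixes one of the five octads containing it. On this octad the stabilizer in $K$ induces $\mathfrak A_5$, contradicting Lemma 2.2.

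(b) On 23 points $K$ is 2-homogeneous, and $x$ has 7 fixed points and 8 transpositions. So the average number of fixed points of $xx^k$ is $49/23+128/253<3$. A product of two such involutions has at least 7 cycles, so it does not have order 8. All other 2-elements of $M_{23}$ fix at least 3 points.

(c) Let $K$ fix the octad $O$ and the point $\alpha\in O$. If $Ox=O$, use Lemma 2.2.

If $|O\cap Ox|=4$, then $x$ acts on the five other tetrads of the sextet of $O\cap Ox$. It moves $O\setminus Ox$ and fixes some tetrad. This contradicts Lemma 2.1(c) for the group $O_2(K)$.

Otherwise $K\cap K^x$ is $L_3(2)$, $\mathfrak A_6$, or of order 20. The first two contradict Lemma 2.1(a), as $|C_{M_{24}}(x)|=7680$. In the last case $|x^K|\ge2016$. But $x$ lies in a subgroup $L_2(11)$, so a clique has at most $31878\cdot3/55<2016$ elements. ∎

**Lemma 8.2.** *$S$ is not a Mathieu group.*

*Proof.* In $M_{11}$ and $\operatorname{Aut}(M_{12})$, each element of order 2 or 3 lies in a subgroup $L_2(11)$ or $PGL_2(11)$. So $\delta\le3/55$ for inner involutions, $\delta\le1/33$ for outer ones, and $\delta\le1/55$ for $p=3$. Lemma 4.1(a) leaves only the classes of size 396 and 495 in $M_{12}$, with $|X|,|Y|\in[19,21]$ and $[19,27]$ respectively. No such product is a multiple of $|\Omega|$.

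For $M_{22}$, $M_{23}$ and $M_{24}$ with $p=2$, apply Lemma 8.1. If $x$ has a fixed point, use its stabilizer $23{:}11$ in $L_2(23)$.

There remains $M_{24}$ with $p=3$. Class 3A meets $M_{23}$, giving $\delta\le8/56672$, while $|\Omega|=226688$. Class 3B has 12 elements in a Sylow subgroup. So Lemma 4.1(c) bounds cliques by $12^2\cdot504/216=336$, which is less than $|\Omega|^{1/2}$. ∎

**Proposition 8.3.** *For the remaining sporadic groups, $p\ne2$.*

*Proof.* Let $p=2$.

Let $S=Fi_{22}$, so that $K=C_S(d)$ for a 3-transposition $d$. If $d^x=d$, then $x=d$ by Lemma 2.1(a), and the orbit of $x$ under that factor has size 1. Otherwise the 2-group $\langle x,d\rangle$ normalizes a set of 22 commuting transpositions containing $d$. The stabilizer of this set in $K$ induces $L_3(4)$ on it, contradicting Lemma 8.1(a).

In the other cases $\operatorname{Aut}(S)$ acts on the cosets of $N_S(K)$. Let $K$ fix $\alpha$. By Lemma 2.1(a), $\beta=\alpha x\neq\alpha$. Put $D=S_{\alpha\beta}$. Then $x$ normalizes $D$, and $C_K(x)\le D$.

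*$HS$.* No involution centralizes $L_3(4)$, so $D=2^4{:}\mathfrak A_6$. Then $x$ fixes the six common neighbours of $\alpha$ and $\beta$ in the Higman–Sims graph. In the stabilizer $M_{22}.2$ of one of them we contradict Lemma 8.1(a).

*$J_2$.* If $D=L_2(7)$, then $x$ centralizes $D$. So it fixes the 14 common neighbours, which form two non-isomorphic $D$-orbits. This contradicts Lemma 2.1(c).

So $|D|=96$. For the classes 2A, 2B, 2C we get $|C_K(x)|\le96,24,24$, so $|x^K|/|x^S|\ge1/5,\ 1/10,\ 7/50$. But $\delta\le1/9,\ 1/15,\ 1/9$. Here 2A and 2C act on $3^{1+2}<U_3(3)$, and 2B inverts an element of order 15 in $3.PGL_2(9)$.

*$Suz$.* If $D=J_2$, then $x$ fixes the 100 common neighbours, contrary to Lemma 2.1(c). So $D=2^{2+8}{:}(\mathfrak A_5\times3)$. Since $N_S(O_2(D))=2^{2+8}{:}(\mathfrak A_5\times\mathfrak S_3)$, Lemma 2.1(a) shows that $x$ is outer.

Comparing $|D|$ with $|C_S(x)|$ gives $|x^K|/|x^S|\ge1/17$ for 2C and $\ge1/54$ for 2D. But a 2C element acts as a transposition on both factors of $\mathfrak A_5\times\mathfrak A_5<G_2(4)$, so $\delta\le1/25$. A 2D element inverts $3^5$, so $\delta\le1/243$.

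*$He$ and $Ru$.* We first show that $x$ centralizes no element $y\in K$ of order 5. Let $y\in E\le K$ with $E\cong5^2$. The group $C_S(y)$ is $5\times\mathfrak A_5$ or has a normal Sylow 5-subgroup. In both cases $x^E$ can be a clique only if $x$ centralizes $E$. But no involution centralizer has order divisible by 25.

For $He$, this leaves only $O^2(D)=U{:}T$, a Borel subgroup $2^8{:}3^2$ of $K$. By Lemma 2.1(a), some 2-element $x'\in xU$ centralizes $T$. It normalizes the four root subgroups $C_U(t)$ with $1\ne t\in T$, on which $T$ is irreducible. So $x'$ centralizes $UT$. No involution centralizer in $He.2$ contains such a group.

For $Ru$, it leaves only $|D|=20480$. Then $|x^K|=1755\,|x^D|$, and 5 divides $|x^D|$. If $x\in$ 2B, then $|x^D|\ge80$, so $|x^K|/|x^S|>1/9$. But $x$ inverts an element of order 29.

Class 2A contains the 325 involutions of $L_2(25)$. View these as points $\langle a\rangle$ with $(a,a)=1$ in an orthogonal 3-space. In a clique the inner products are $0$ or $\pm s$, where $s^2=1/2$. If all are 0, the clique has at most 3 points. Otherwise fix $a,b$ with $(a,b)=s$. Up to sign, a third point has products $(0,0)$, $(s,0)$, $(0,s)$, $(s,s)$ or $(s,-s)$ with them. These allow at most $1,1,1,2,2$ points.

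So $\delta\le9/325$, which forces $|x^D|=5$. The five conjugates then centralize $O_2(D)$ and lie in one coset of it. This is impossible, as $|Z(O_2(D))|=2$.

*$Co_1$.* The involution centralizers have odd parts $3^5\,5^2\,7$, $3^3\,5^2\,7\cdot13$ and $3^3\,5\cdot11$. By Lemma 2.1(a), this excludes all two-point stabilizers except $2^{10}{:}M_{22}{:}2$ for $K=Co_2$, and $2\times M_{12}$ and $2^4{\cdot}\mathfrak A_8$ for $K=Co_3$.

In the first case, $\alpha$ and $\beta$ are $\pm(4,4,0^{22})$ and $\pm(4,-4,0^{22})$ in an $x$-invariant coordinate frame of the Leech lattice. By Lemma 2.1(a), $x$ fixes the other 22 axes. So it fixes a pair of minimal vectors orthogonal to $\alpha$. All orbitals of $Co_2$ on these 46575 pairs are self-paired, contrary to Lemma 2.1(c).

In the second case, $x$ centralizes $Z(D)$ and an element of order 11 in $D$, whose centralizer in $S$ is $11\times\mathfrak S_3$. So $x\in K$, a contradiction.

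In the third case, $|x^D|\le16$, so $x$ centralizes an element of order 7 in $K$. This element fixes a non-zero lattice vector, which forces $x\in$ 2A. Then $|x^K|/|x^S|\ge1536975/46621575>1/31$. But the action of $x$ on $3^{1+4}<McL$ gives $\delta\le1/81$. ∎

**Proposition 8.4.** *$S$ is not sporadic.*

*Proof.* Now $p$ is odd and the Sylow $p$-subgroup $P$ is non-abelian. Suppose first that $|P|=p^3$. In the table, the upper bound for cliques is from Lemma 4.1(c). It uses $|x^S\cap P|<p^3$, or $|x^S\cap P|=2$ for class 3A of $J_2$. The lower bound for one of $|X|,|Y|$ is $|\Omega|^{1/2}$ for $J_2$, and $|K'|/\gcd(|K'|,|C_S(x)|)$ otherwise.

| case | centralizer order at most | order of $N_S(P)$ | upper bound | lower bound |
|---|---|---|---|---|
| $J_2$, 3A | 1080 | 216 | 20 | 23 |
| $J_2$, 3B | 36 | 216 | 113 | 129 |
| $HS$, $p=5$ | 500 | 2000 | 3844 | 7392 |
| $He$, 3B | 504 | 216 | 1578 | 13600 |
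| $He$, $p=7$ | 1176 | 6174 | 22279 | 40800 |
| $Ru$, $p=3$ | 2160 | 432 | 3380 | 8320 |
| $Ru$, $p=5$ | 1000 | 4000 | 3844 | 17971 |

Class 3A of $He$ meets $Sp_4(4)$, so $\delta\le8/5440$. Cliques then have size at most 784, while $|x^K|\ge2720$.

For $Suz$ ($p=3$) and $Co_1$ ($p=3,5$), lift $x$ to an element of order $p$ in the double cover. This acts on a symplectic or orthogonal $\mathbb F_p$-space $V$ of dimension 12 or 24. The elements $u-u^{-1}$ with $u\in x^K$ span a $K$-submodule $U$ of $\mathfrak{sp}(V)$ or $\mathfrak{so}(V)$. It is totally isotropic for the trace form, since $x^K$ is a clique.

For $Suz$ we get $\dim U\le39$. Non-trivial irreducible modules for $G_2(4)$ in characteristic 3 have dimension at least 64 [HM]. So $K$ centralizes $x$, which is impossible.

For $Co_1$, the group $K$ contains $M_{23}$, under which $V=V_{22}\perp V_2$. The module $\Lambda^2V_{22}$ is irreducible of dimension $231>276/2$ [JLPW]. So $U\subseteq V_2\wedge V$, and $x-1$ has rank at most 4. But the fixed sublattice of $x$ has rank at most 12, so $x-1$ has rank at least 6 on $V$.

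Finally let $S=Fi_{22}$, $p=3$ and $K=C_S(d)$. The group $\langle x,d\rangle$ is a 3-group extended by $\langle d\rangle$, and $d^x\ne d$ by Lemma 2.1(a). So $J=\langle d^{\langle x\rangle}\rangle$ is $\mathfrak S_3$ or $3^{1+2}{:}2$.

Suppose $J\cong 3^{1+2}{:}2$. Then $x\in M=N_S(Z(J))=3^{1+6}{:}2^{3+4}{:}3^2{:}2$. Here $d$ is central in a subgroup $2^{3+4}$, which therefore lies in $K$. The image of this subgroup in $M/O_3(M)$ is normal and contains its centralizer, so $x\in O_3(M)$ by Lemma 2.1(a). Then $x$ acts as a translation on the affine plane formed by the nine transpositions of $J$. This gives $J\cong\mathfrak S_3$, a contradiction.

So $J\cong\mathfrak S_3$ and $x\in J\times C_S(J)$, with $C_S(J)=U_4(3){:}2\le K$. By Lemma 2.1(a), $x\in J$, so $x=de$ for a transposition $e$. The group $K$ is transitive on the transpositions not commuting with $d$, and some two of these, $e$ and $e'$, commute. Then $(de)^{-1}de'=ee'$ has order 2, a contradiction. ∎

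Theorem 1.3, and with it Theorem 1.1, now follows from the classification of the finite simple groups.
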